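\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{proof}{\begin{trivlist}\item[]{\bf Proof:} }
{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}

\newcommand{\lie}[1]{\mathfrak{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\SB}{{\mathbf S}}
\newcommand{\OO}{{\mathcal O}}

\begin{document}
\title{A note on invariant forms and principal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Hitchin's result that the irreducible summands of a compact simple Lie algebra under the principal three-dimensional subgroup are critical for invariant forms, with non-zero critical value when the form comes from a transitive action on a sphere. A connectedness argument replaces the algebraic geometry, and a congruence closes a gap in the case of $Spin(9)$.
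\end{abstract}

\section{Introduction}

The bi-invariant forms on a compact simple Lie group $G$ are parallel, and so are a natural source of calibrations in the sense of Harvey and Lawson \cite{HL}. For the Cartan 3-form, Tasaki \cite{T} found calibrated submanifolds among the three-dimensional subgroups. In higher degrees one first needs subspaces of $\lie{g}$ on which to test the forms, and Kostant \cite{K} supplies some. The principal three-dimensional subgroup splits $\lie{g}$ into irreducible summands, one for each generator of $H^*(G,\R)$, with dimension equal to the degree of the generator.

Hitchin conjectured in \cite{H1} that each summand is detected by a generator. In \cite{H2} he showed that the summands are critical points on the Grassmannian, and that the critical value is non-zero for the generators which arise from transitive actions on odd-dimensional spheres. These are Theorems \ref{crit} and \ref{main} below. By a theorem of Robles \cite{R}, a submanifold everywhere tangent to translates of such a summand is minimal. The conjecture has been reduced to simply-laced groups by Bushek and Kumar \cite{BK}, and Jia \cite{J} has used a congruence to prove it in prime degrees for types $A$, $B$ and $C$. We know of no treatment of all the sphere cases other than \cite{H2}.

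Our purpose is to reach the two theorems by simpler means. For the first we keep Hitchin's ingredients, Schur's lemma and a reflection, but use them in a single step. For the second we start, as he does, from the averaging construction of Liu \cite{L}. The central case is $SU(n)$. There \cite{H2} uses Serre duality, an exact sequence of sheaves, a divisibility lemma from \cite{L} and the irreducibility of the resultant to identify the integrand, and then computes its sign separately for odd and even $n$. We never identify the integrand. It has no zeros on a connected dense set, and so cannot change sign. The groups $SO(2n)$, $Sp(n)$ and $Spin(7)$ take a few lines each.

For $Spin(9)$ our argument is longer than the one in \cite{H2}, but that one contains an error: the integrand, which is asserted there to be non-negative, takes both signs. Its average is nevertheless non-zero, and we reduce this to the fact that $32$ does not divide $6!$. The last section explains the change of sign and extends the congruence to $SO(2^h+1)$.

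\section{Summands and forms}

Write $\SB^m$ for the representation of $SU(2)$ on binary forms of degree $m$, and also, when $m$ is even, for its real form. The map
$$p^*(z_1,z_2)=\overline{p(-\bar z_2,\bar z_1)}$$
is antilinear, multiplicative and commutes with $SU(2)$. It sends a linear form to an orthogonal one, and in even degree its fixed points are the real form.

The invariant forms on $\lie{g}$ make up an exterior algebra, isomorphic to $H^*(G,\R)$, on generators of odd degrees $d_1,\dots,d_\ell$. By \cite{K}, under the principal $SU(2)$ we have
$$\lie{g}=V_1\oplus\cdots\oplus V_\ell,\qquad V_i\cong\SB^{d_i-1}.$$
The only repeated degree is $4n-1$ for $\lie{so}(4n)$, which occurs twice. Here $\R^{4n}=\R e_0\oplus\SB^{4n-2}$, and the two summands are taken to be $V^-=e_0\wedge\SB^{4n-2}$ and $V^+\subset\Lambda^2\SB^{4n-2}$. They are matched with the generators $\varphi^-$ and $\varphi^+$ given by the Euler and Pontryagin classes respectively. If $\sigma$ is conjugation by the reflection in $e_0$, then $\sigma=\pm1$ on $V^\pm$ and $\sigma^*\varphi^\pm=\pm\varphi^\pm$.

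For every other summand put $\sigma=1$. Then in all cases there is a sign $\epsilon$ such that $V_i$ is the only copy of $\SB^{d_i-1}$ in the $\epsilon$-eigenspace of $\sigma$, and the matching generator satisfies $\sigma^*\varphi=\epsilon\varphi$.

\section{Critical subspaces}

A $d$-form on $\lie{g}$, evaluated on oriented orthonormal bases, is a function on the Grassmannian of oriented $d$-planes.

\begin{thm}\label{crit}
Let $V$ be one of the summands $V_i$, of dimension $d$. Then $V$ is a critical point of the matching generator, and indeed of every invariant $d$-form $\varphi$ with $\sigma^*\varphi=\epsilon\varphi$.
\end{thm}

\begin{proof}
As in \cite{R}, define $\rho:\Lambda^{d-1}V\to\lie{g}$ by $\langle\rho(\xi),b\rangle=\varphi(b\wedge\xi)$. The tangent space to the Grassmannian at $a_1\wedge\cdots\wedge a_d$ is spanned by the products in which one factor is replaced by some $b\perp V$. So we must show that $\rho$ takes values in $V$. Since $\rho$ is equivariant and $\Lambda^{d-1}V\cong V$, its image is zero or a copy of $\SB^{d-1}$. Since $d-1$ is even, $\sigma$ acts trivially on $\Lambda^{d-1}V$, and hence $\sigma\rho=\epsilon\rho$. The image therefore lies in $V$.
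\end{proof}

If one asks only that \emph{some} generator be critical at $V$, no knowledge of the degrees is needed. Let $V$ be any irreducible submodule and $r$ its multiplicity. The component of $\rho$ normal to $V$ lies in $\Hom_{SU(2)}(V,V^\perp)$, of dimension $r-1$, and depends linearly on $\varphi$. It therefore vanishes for a non-zero combination of the $r$ generators of degree $d$.

\section{Actions on spheres}

\subsection{The averaged form}

Consider the following groups, each acting transitively on the unit sphere $S^d=G/H$ of its standard or spin representation:
$$\begin{array}{c|ccccc}
G&SO(2n)&SU(n)&Sp(n)&Spin(7)&Spin(9)\\ \hline
d&2n-1&2n-1&4n-1&7&15
\end{array}$$
Pulling the volume form back to $G$ and averaging, as in \cite{L}, gives the invariant form
$$\varphi(a_1,\dots,a_d)=\int_{S^d}\det(v,a_1v,\dots,a_dv)\,dv.$$
This is a generator, and in particular it is not zero. Indeed, the homotopy groups of a compact Lie group are finite in even degrees \cite{S}. Applying this to $\pi_{d-1}(H)$ gives a map $S^d\to G$ whose projection to $S^d$ has non-zero degree. Averaging preserves cohomology classes, so $\varphi$ has non-zero integral over this sphere, whereas products of classes of positive degree vanish on it.

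Let $V$ be the summand of dimension $d$. For $SO(2n)$ we mean $e_0\wedge\SB^{2n-2}$, where $\R^{2n}=\R e_0\oplus\SB^{2n-2}$. In that case a reflection changes the sign of $\varphi$, so Theorem \ref{crit} applies to all five families.

\begin{thm}\label{main}
In each case the critical value of $\varphi$ at $V$ is non-zero.
\end{thm}

Fix a basis $a_1,\dots,a_d$ of $V$ and call the integrand $D(v)$. Each $av$ is orthogonal to $v$, so for $v\ne0$
\begin{equation}\label{zero}
D(v)=0\quad\Longleftrightarrow\quad av=0\ \mbox{ for some non-zero }a\in V.
\end{equation}
For the first four families we show that $D$ is not identically zero and does not change sign.

\subsection{The group $SO(2n)$}

This computation is Liu's (see \cite[\S4.2]{H2}). In a suitable basis $a_iv=v_0e_i-v_ie_0$, so for $v=(v_0,v')$
$$D(v)=\det\begin{pmatrix}v_0&-v'^{\,T}\\ v'&v_0I\end{pmatrix}=v_0^{2n-2}|v|^2.$$

\subsection{The groups $SU(n)$ and $Sp(n)$}

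For $SU(n)$ we have $\C^n=\SB^{n-1}$. A linear functional $\lambda$ on $\SB^{2n-2}$ defines an endomorphism $a$ of $\SB^{n-1}$ by
$$\langle ap,q\rangle=\lambda(pq^*).$$
The map $\lambda\mapsto a$ is injective and equivariant, so its image is the unique copy $V\otimes\C$ of $\SB^{2n-2}$ in $\End\SB^{n-1}$.

Suppose that $p$ and $p^*$ are coprime, and that $ap=0$ with $a\in V$. For all $q$ we have $\lambda(pq^*)=0$ and, because $a$ is skew-adjoint, $\lambda(qp^*)=0$. The $n$-dimensional spaces $p\,\SB^{n-1}$ and $p^*\SB^{n-1}$ meet only in the line through $pp^*$, so together they span $\SB^{2n-2}$. (This is Sylvester's classical argument.) Hence $\lambda=0$, and $D(p)\ne0$ by (\ref{zero}).

Now write $p=l_1\cdots l_{n-1}$ as a product of non-zero linear forms. It is coprime to $p^*$ unless $\langle l_i,l_j\rangle=0$ for some $i\ne j$. Each of these equations defines a closed submanifold of real codimension two in $(\C^2\setminus0)^{n-1}$, so the complement of their union is connected and dense. The same is true of its image in $\SB^{n-1}$ under multiplication. Since $D$ has no zeros on this image, it does not change sign.

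The result for $Sp(n)$ follows as in \cite{H2}. Its principal subgroup is also principal in $SU(2n)$, so the two groups have the same summand of dimension $4n-1$, the same sphere and the same function $D$.

\subsection{The group $Spin(7)$}

The principal subgroup lies in $G_2$ and acts irreducibly on $\R^7$. Hence $V$ consists of the cross products $x\mapsto u\times x$ with $u\in\R^7$. If $|u|=1$, this map is a complex structure on $u^\perp$, so its eigenvalues on spinors are $\frac i2(\pm1\pm1\pm1)$. None is zero, and by (\ref{zero}) $D$ has no zeros on $S^7$.

\subsection{The group $Spin(9)$}\label{nine}

The generators have degrees $3,7,11,15$, so $\varphi$ spans the invariant 15-forms. It is enough to find any invariant 15-form which is non-zero on $V$.

Let $W=\R^9$ and identify $\lie{g}$ with the 36-dimensional space $\Lambda^2W^*$. Given linearly independent $p,q\in W$, choose a basis $y_1,\dots,y_7$ of their annihilator with $y_1\wedge\cdots\wedge y_7=\iota_q\iota_p{\rm vol}$. Put
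$$\psi(a_1,\dots,a_{15})=\E\,\det\bigl(a_1,\dots,a_{15},(y_i\wedge y_j)_{i<j}\bigr),$$
where $\E$ is the mean over independent standard Gaussian vectors $p,q$. Changing the $y_i$ by a matrix $g$ multiplies the determinant by $(\det g)^6$. So the determinant is independent of the choice made and is $O(|p|^6|q|^6)$, and $\psi$ is a well-defined invariant form. We extend it complex multilinearly.

\medskip
\noindent{\it An integral basis.} Take $W$ to be the real form of $\SB^8$. Its elements are the polynomials $p=\sum c_iz^i$ with $c_{8-i}=(-1)^i\bar c_i$, and $|p|^2=\sum|c_i|^2/\binom8i$. Define coordinates $x_i$ by $c_i=\mu_ix_i$, where
$$\mu_{8-i}=\mu_i,\qquad(\mu_0,\dots,\mu_4)=(1,\sqrt{-4},\sqrt{14},\sqrt{-28},\sqrt{35}).$$
Then $x_{8-i}=\bar x_i$, and the only non-zero second moments are
$$\E\,x_0x_8=1,\qquad\E\,x_ix_{8-i}=2\quad(1\le i\le7).$$
The Wronskian $pq'-p'q$ is an equivariant surjection $\Lambda^2\SB^8\to\SB^{14}$, so its coefficients
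\begin{equation}\label{wr}
\sum_{i<j,\ i+j=k}(j-i)\mu_i\mu_j\;x_i\wedge x_j\qquad(1\le k\le15)
\end{equation}
form a basis of $V\otimes\C$. Exactly one term in each sum involves $x_0$ or $x_8$. Divide the sum by the coefficient of that term and call the result $a_k$.

Extend the 2-adic valuation $\nu$, with $\nu(2)=1$, to the number field generated by the $\mu_i$, and let $\OO$ be the ring where $\nu\ge0$. Then each $a_k$ has coefficients in $\OO$. By the symmetry $i\mapsto8-i$ we need only check $k\le8$. For $k=1,2$ there is a single term. For the others the valuations of the coefficients in (\ref{wr}), listed from $i=0$, are
$$\begin{array}{c|c|c|c|c|c|c}
k&3&4&5&6&7&8\\ \hline
\nu&1,\frac32&2,3&1,1,\frac32&\frac32,4,\frac32&1,\frac32,\frac32,1&3,3,3,3
\end{array}$$
and the first entry is always minimal.

Let $u_i=(x_i(p),x_i(q))\in\C^2$, and write $u=u_0$, so that $u_8=\bar u$. Put $r=|u|^2$ and $w=\det(u,\bar u)$. For $w\ne0$ the annihilator of $p,q$ has the basis
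$$y_i=x_i-s_ix_0-t_ix_8,\qquad s_i=\det(u_i,\bar u)/w,\quad t_i=\det(u,u_i)/w,$$
and $\iota_q\iota_p{\rm vol}$ is a constant multiple of $w\,y_1\wedge\cdots\wedge y_7$. Therefore, up to a non-zero constant,
$$\psi(a_1,\dots,a_{15})=\E\,[w^6J(s,t)],$$
where $J$ is the determinant of the $a_k$ and these $y_i\wedge y_j$ in the basis $x_i\wedge x_j$. All we need to know about $J$ is that it is a polynomial over $\OO$ with $J(0,0)=\pm1$.

\medskip
\noindent{\it The mean modulo $32$.} For fixed $u$, the variables $s_i,t_i$ are jointly Gaussian with mean zero. Their non-zero second moments are
$$\E\,s_is_{8-i}=\frac{2\,\bar u\cdot\bar u}{w^2},\qquad
\E\,t_it_{8-i}=\frac{2\,u\cdot u}{w^2},\qquad
\E\,s_it_{8-i}=-\frac{2r}{w^2},$$
where the dot product is bilinear. By Wick's formula, the mean of a monomial is the sum, over all pairings of its factors, of the products of second moments. So the terms of odd degree in $J$ contribute nothing. Those of degree $2m$ contribute $2^mw^{-2m}$ times a homogeneous polynomial of degree $m$ over $\OO$ in $u\cdot u$, $\bar u\cdot\bar u$ and $r$.

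Next average over $u\mapsto e^{i\theta}u$. This fixes $r$ and $w$, and retains only the monomials in $r$ and $|u\cdot u|^2=r^2+w^2$. We have now replaced $w^6J$ by a finite sum
$$\pm w^6+\sum_{m\ge1}2^m\sum_jb_{mj}\,w^{2j}r^{6-m-2j},\qquad b_{mj}\in\OO,$$
with no negative powers of $r$. Since $w^6J=O(|p|^6|q|^6)$, the sum stays bounded as $w\to0$ for each fixed $r$. Hence there are no negative powers of $w$ either, and $m\le6$.

Finally, $u$ is a standard complex Gaussian vector, so $r$ has density $re^{-r}$. The ratio $w/(ir)$ is a coordinate of the Hopf map $S^3\to S^2$, so it is independent of $r$ and uniform on $[-1,1]$. This gives
$$\E\,[w^{2j}r^{6-m-2j}]=(-1)^j\frac{(7-m)!}{2j+1},$$
and in particular $\E\,w^6=-720$. Odd integers are units in $\OO$, and for $m=1,\dots,6$ the numbers $2^m(7-m)!$ are $1440,480,192,96,64,64$, all divisible by $32$. Thus
$$\E\,[w^6J]\equiv\pm720\not\equiv0\pmod{32\,\OO}.$$
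This completes the proof of Theorem \ref{main}.

\section{Concluding remarks}

Neither of the following remarks is used in the proofs above.

The first explains why $Spin(9)$ needs its own argument. In \cite[\S4.6]{H2} the extreme weight vector $z^{14}\in V\otimes\C$ is taken to annihilate a subspace of codimension two in the spin representation. However, it is a long root vector, and so has rank four there.

In fact $D$ changes sign. Let $\lie{so}(8)$ be the stabilizer of $x_4$, and let $\epsilon_0,\dots,\epsilon_3$ be the weights of $x_0,\dots,x_3$ for the diagonal torus. Take $v$ to be the real part of a spinor of weight $\frac12\sum\epsilon_i$. The eight $a_k$ with $1\le|k-8|\le4$ form a basis modulo $\lie{so}(8)$. The other seven lie in $\lie{so}(8)\otimes\C$ and preserve the half-spin space containing $v$. So $D(v)$ is a product of blocks: one for those eight, one for $a_8$, and one for each pair $a_k,a_{16-k}$ with $k=1,2,3$. The values of the $\epsilon_i$ on $a_8$ are proportional to $(1,-6,14,-14)$, and its block is proportional to their sum $-5$. The components of $a_3$ have roots $\epsilon_1+\epsilon_2$ and $\epsilon_0+\epsilon_3$, with squared lengths in the ratio $4:9$, and its block is proportional to $4-9$.

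Now apply to the $a_k$ the rotation which exchanges $x_3$ and $x_5$, negates $x_4$ and fixes the other coordinates. This amounts to evaluating $D$ at another point. The rotation has determinant $-1$ on $\lie{so}(9)/\lie{so}(8)$ and fixes $a_1,a_2,a_{14},a_{15}$. It changes $\epsilon_3$ to $-\epsilon_3$, so the two factors $-5$ and $4-9$ become $23$ and $4$, since root vectors for $\pm(\epsilon_0-\epsilon_3)$ annihilate $v$. The two values of $D$ are in the ratio $25:-92$.

The second remark is that Section \ref{nine} applies to $SO(N+1)$ for every $N=2^h\ge4$. Take $\mu_i^2=\frac12(-1)^i\binom Ni$ for $0<i<N$, so that $2\nu(\mu_i)=h-1-\nu(i)$. In (\ref{wr}), twice the valuation of the term with $i=0$ is $\nu(k)+h-1$ if $k<N$, and $2h$ if $k=N$. For any other term it is $2\nu(j-i)+2h-2-\nu(i)-\nu(j)$. This is at least $2h$ if $\nu(i)=\nu(j)$, as happens when $k=N$, and at least $\nu(k)+h-1$ otherwise. So the $a_k$ are again integral. The mean of $w^{N-2}J$ is $\pm(N-2)!$ plus an $\OO$-linear combination of the numbers $2^m(N-1-m)!$ with $1\le m\le N-2$. These all have larger valuation than $(N-2)!$, because
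$$\nu\bigl((N-1)!/(N-1-m)!\bigr)=\nu(m!)<m.$$
Hence some invariant form of degree $2N-1$ is non-zero on the largest summand of $\lie{so}(N+1)$. Degree $63$ for $SO(33)$, for example, is covered by neither \cite{H2} nor \cite{J}.

\end{document}
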